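\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\NH}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\td}{\mathfrak{t}^*}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Descent to the Coarse Quotient for Coxeter Groups in All Characteristics}
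\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a Coxeter group $W$ act by reflections on an affine space $X$ over a Noetherian ring $k$. We prove that pullback from the coarse quotient $X\sslash W$ to $X/W$ is fully faithful on derived categories if and only if every finite subgroup of $W$ has order invertible in $k$. Its image is then given by a pointwise criterion. This extends a theorem of Gannon on affine Weyl groups in characteristic zero.

When the condition fails, we find the exact range of degrees in which the theorem survives. For a finite, affine or Kac--Moody Weyl group with $p$-torsion over a field of characteristic $p$, pullback is bijective on $\Ext^i$ for $i<p-2$, and is not for $i=p-2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares sheaves on the coarse quotient $X\sslash W$ with $W$-equivariant sheaves on $X$, where $W$ is a Coxeter group acting by reflections. For the affine Weyl group acting on a dual Cartan $\td$ in characteristic zero, Gannon \cite[Theorem 1.1]{Ga} showed that pullback is fully faithful, with image cut out by a condition at field-valued points. We extend this to all Coxeter groups, including those with infinite stabilizers, and determine the coefficient rings over which it is true.

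Let $(W,S)$ be a Coxeter system with $S$ finite, let $k$ be a Noetherian ring, and let $X$ be a realization over $k$ which is linear or of affine Weyl type (Definition \ref{real}). Examples are the geometric representation of any Coxeter group, the Cartan of any Kac--Moody root datum, and $\td$ with its affine Weyl group action. For a field-valued point $x$, let $W_x$ be the subgroup generated by the reflections whose wall contains $x$. In the setting of \cite{Ga} this is the whole stabilizer \cite[Proposition 3.2]{Ga}.

\begin{Theorem}\label{main}
The pullback $\phi^*\colon D(X\sslash W)\to D(X/W)$ is fully faithful if and only if the order of every finite subgroup of $W$ is invertible in $k$. In that case a complex $M$ lies in its essential image if and only if it satisfies the \emph{pointwise criterion}: for every field-valued point $x$, the group $W_x$ acts trivially on the cohomology of the derived fiber $x^*M$. It suffices to test the simple reflections at points of their own walls.
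\end{Theorem}

We explain the meaning of $D(X\sslash W)$ in Section \ref{introquot}, state a sharper theorem in Section \ref{introrange}, and discuss earlier work in Section \ref{earlier}.

\subsection{The Coarse Quotient $X\sslash W$}\label{introquot}
In \cite{Ga} the coarse quotient is the quotient of $\td$ by the union of the graphs of the elements of the group, and flatness of this union is essential. For general $W$ flatness fails, already in characteristic zero (Remark \ref{growth}). The flat replacement is the groupoid dual to the nil-Hecke algebra $\NH$ of Kostant and Kumar \cite{KK}. We work directly with its modules and set
\[D(X/W):=D(\O(X)\rtimes W),\qquad D(X\sslash W):=D(\NH),\]
with $\phi^*$ given by restriction of scalars. In the setting of \cite{Ga} these are the categories and the functor studied there (Corollary \ref{agree}). For $S_n$ acting on $\mathbb{A}^n_k$, the algebra $\NH$ is the endomorphism ring of $\O(X)$ over the symmetric polynomials \cite{Dem}, so $\phi^*$ is the usual pullback from the GIT quotient.

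\subsection{The Exact Range of Descent}\label{introrange}
Call $I\subseteq S$ \emph{spherical} if $W_I=\langle I\rangle$ is finite, and put
\[r=r(W,k):=\min\{|I| : I\text{ is spherical and }|W_I|\notin k^\times\}\in\{1,2,\dots,\infty\}.\]
Every finite subgroup is conjugate into a finite $W_I$ (see \cite{Da}), so the condition in Theorem \ref{main} says that $r=\infty$.

\begin{Theorem}\label{range}
Suppose that $r<\infty$.
\begin{enumerate}
\item For sheaves $M,N$ on $X\sslash W$, the map $\Ext^i(M,N)\to\Ext^i(\phi^*M,\phi^*N)$ is bijective for $i\le r-2$ and injective for $i=r-1$. For some $M,N$ it is not surjective for $i=r-1$.
\item Suppose that $2\in k^\times$, and let $a\ge1$. The pointwise criterion characterizes descent among complexes with cohomology in $a$ consecutive degrees if and only if $a\le r-2$.
\end{enumerate}
\end{Theorem}

Thus the bound is optimal for every individual $W$, $X$ and $k$. Lemma \ref{class} computes $r$ from the Coxeter diagram, and gives the following.

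\begin{Corollary}
Let $W$ be a finite, affine or Kac--Moody Weyl group, and let $k$ be a field of characteristic $p$. If $W$ has no element of order $p$, then $\phi^*$ is fully faithful, with image given by the pointwise criterion. Otherwise Theorem \ref{range} holds with $r=p-1$.
\end{Corollary}

For example, take $S_n$ acting on $\mathbb{A}^n$ with $n\ge p$. The pointwise criterion is valid for sheaves whenever $p\ge5$, and is false for $p=3$. In another direction, Theorem \ref{main} does not extend to all groups generated by reflections, even over $\mathbb{R}$ (Example \ref{noncox}).

\subsection{Earlier Work}\label{earlier}
The closest result is that of \cite{Ga}. Its proof reduces to coinvariant algebras of finite stabilizers, so it does not apply to our setting. Fiberwise criteria for descent to good quotients go back to Kempf; see \cite{Nev} for complexes and \cite[Theorem 10.3]{Al} for stacks. For a finite Coxeter group over $\mathbb{C}$, Lonergan \cite{Lo1} proved that descent of a sheaf can be tested on simple reflections. His rank two argument only needs the orders of dihedral groups to be invertible, and our Proposition \ref{heart} is a shortened form of it. Modules over nil-Hecke algebras are identified with descending sheaves in \cite{Gi,Lo2,GG}, for finite and affine Weyl groups in characteristic zero. Coarse quotients and nil-Hecke algebras for more general Coxeter groups appear in \cite[Section 2.7]{BZG}.

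Our method is to reduce full faithfulness to the group homology $H_*(W,\NH)$. We compute this by comparing the chain complex of the Davis complex \cite{Da} with a nil-Hecke analogue, in the spirit of Deodhar's resolutions for Hecke algebras \cite{Deo}. Reduction to finite parabolic subgroups is familiar from Kitchloo's work on Kac--Moody groups \cite{Ki} and from Akita's vanishing theorem for the $p$-local homology of Coxeter groups \cite{Ak}. Optimality is the harder part. It comes from playing a depth estimate against a Chern class of the geometric representation.

\subsection{Conventions}
Derived categories are unbounded, a \emph{sheaf} is a complex concentrated in degree zero, and $H_n=H^{-n}$. A complex \emph{descends} if it is isomorphic to $\phi^*M'$ for some $M'$. We write $m_{st}$ for the order of $st$, $w_I$ for the longest element of a finite $W_I$, and $\mathrm{Des}(w)=\{s\in S: ws<w\}$. Recall that $\mathrm{Des}(w)$ is always spherical.

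\section{Preliminary Results}

\subsection{Realizations}
Let $\oo\subset\mathbb{C}$ be a subfield or the ring of integers of a number field, and let $R_0=\oo[x_1,\dots,x_n]$.

\begin{Definition}\label{real}
A \emph{realization} consists of affine-linear functions $\alpha_s\in R_0$ and vectors $\alpha_s^\vee\in\oo^n$, for $s\in S$, such that the numbers $a_{st}=d\alpha_t(\alpha_s^\vee)$ satisfy
\[a_{ss}=2,\qquad a_{st}a_{ts}=4\cos^2(\pi/m_{st})\ \text{ if }m_{st}<\infty,\qquad a_{st}=-2\cos(\pi/m_{st})\ \text{ if $m_{st}$ is $2$ or odd.}\]
It is \emph{linear} if $\alpha_s(0)=0$ for all $s$. It is of \emph{affine Weyl type} if it is the standard action of the affine Weyl group of a split reductive group on the character lattice, the $\alpha_s$ being the simple affine coroots.
\end{Definition}

The group $W$ acts by $s(x)=x-\alpha_s(x)\alpha_s^\vee$, not necessarily faithfully. For a Noetherian $\oo$-algebra $k$ put $R=k\otimes_\oo R_0$, $X=\operatorname{Spec}R$ and $A=R\rtimes W$. We call $\beta=w(\alpha_s)$ a \emph{root} of the reflection $t=wsw^{-1}$, and $\{\beta=0\}$ a \emph{wall} of $t$. The assumption that the realization is linear or of affine Weyl type is needed only for the optimality statements.

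\subsection{The Nil-Hecke Algebra}
We recall the standard construction \cite[Section 4]{KK}; see \cite[Section 2.1]{Pa} for the non-crystallographic case. Let $Q$ be the fraction field of $R_0$, and let $\partial_s=\alpha_s^{-1}(1-s)\in Q\rtimes W$. These elements preserve $R_0$ and satisfy
\begin{equation}\label{rel}
\partial_s^2=0,\qquad \partial_sf=\partial_s(f)+s(f)\partial_s\quad(f\in R_0).
\end{equation}
They also satisfy the braid relations. This is a statement about finite dihedral groups, for which our axioms give the usual reflection representation up to rescaling the roots. So we may define $\partial_w=\partial_{s_1}\cdots\partial_{s_l}$ using any reduced expression for $w$, and
\begin{equation}\label{tri}
\partial_w\in(-1)^{l}\Delta_w^{-1}w+\sum_{u<w}Qu,\qquad \Delta_w=\prod_{j=1}^l s_1\cdots s_{j-1}(\alpha_{s_j}).
\end{equation}
Let $\NH_0$ be the ring generated by $R_0$ and the $\partial_s$, and let $\NH=k\otimes_\oo\NH_0$. The $\partial_w$ are a basis of $\NH$ as a left and as a right $R$-module, and \eqref{rel} together with the braid relations is a presentation of $\NH$. The map $A\to\NH$ sends $s$ to $1-\alpha_s\partial_s$. The ring $\NH$ acts on $R$, and we put $\epsilon(h)=h(1)$. For $J\subseteq S$, the ring $\NH$ is free as a right module over the subring $\NH_J$ generated by $R$ and the $\partial_s$ with $s\in J$.

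For spherical $I$ put $N_I=\sum_{w\in W_I}\sgn(w)w$ and $\Delta_I=\Delta_{w_I}$. Since $s\partial_s=\partial_s=-\partial_ss$, we have $u\partial_{w_I}=\partial_{w_I}$ and $\partial_{w_I}u=\sgn(u)\partial_{w_I}$ for $u\in W_I$. Together with \eqref{tri}, this shows that $u(\Delta_I)=\sgn(u)\Delta_I$ and
\begin{equation}\label{norm}
N_I=\Delta_I\partial_{w_I},\qquad \partial_{w_I}N_I=|W_I|\,\partial_{w_I},\qquad \partial_{w_I}(\Delta_I)=|W_I|.
\end{equation}

\subsection{Comparison with the Union of Graphs}
This subsection is not used in the proofs of the main theorems. Let $k$ be a field of characteristic zero. Assume that distinct reflections have distinct walls, and that the only elements of $W\setminus\{1\}$ fixing a hypersurface pointwise are the reflections. This holds in affine Weyl type.

Let $F\subset W$ be a finite lower set for the Bruhat order, and put $\NH_F=\bigoplus_{w\in F}R\partial_w$. The union $G_F$ of the graphs has coordinate ring $\O(G_F)\subseteq\prod_FR$, spanned by the tuples $(f\,w(g))_{w\in F}$. Evaluation on $F$ embeds the left dual $\NH_F^\vee$ in $\prod_FR$. The functionals $h\mapsto f\,h(g)$ then show that $\O(G_F)\subseteq\NH_F^\vee$.

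\begin{Proposition}\label{graphs}
We have $\O(G_F)=\NH_F^\vee$ if and only if $G_F$ is flat over $X$.
\end{Proposition}

\begin{proof}
Since $\NH_F^\vee$ is free, it suffices to prove equality at each height one prime. By \eqref{tri}, the inclusion $\NH_F^\vee\subseteq\prod_FR$ has determinant $\pm\prod_{w\in F}\Delta_w$. Away from the walls this is a unit, and the graphs are disjoint. At the generic point of the wall of $t$, the determinant vanishes to order $\#\{w\in F:tw<w\}$. There the graphs meet only in pairs $\{w,tw\}$, and transversally. So $\O(G_F)$ has the same colength in $\prod_FR$.
\end{proof}

\begin{Corollary}\label{agree}
In affine Weyl type, $\phi^*$ is identified with the functor $\mathrm{IndCoh}(\td\sslash W)\to\mathrm{IndCoh}(\td/W)$ of \cite{Ga}.
\end{Corollary}

\begin{proof}
By \cite[Section 4.2]{Ga}, $!$-pullback from either quotient to $\td$ is continuous and conservative, and has a left adjoint satisfying base change. Hence it is monadic. Identify $\mathrm{IndCoh}(\td)$ with $D(R)$ by tensoring with the dualizing complex. The $G_F$ are finite flat \cite[Proposition 3.5]{Ga}, so the two monads are given by the bimodules $\varinjlim\O(G_F)^\vee=\NH$ and $A$, and the map between them is the inclusion $A\subset\NH$. The multiplication on $\NH$ is determined by that on $A$, because $\NH$ is torsion-free over $R$ and $\NH/A$ is torsion.
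\end{proof}

\begin{Remark}\label{growth}
Let the realization be linear and let $F=\{w:\ell(w)\le d\}$. Then $\NH_F^\vee$ has a homogeneous basis in degrees at most $d$, while the fiber of $\O(G_F)$ at $0$ is a graded quotient of $R$. So flatness forces $|F|\le\dim R_{\le d}$. This fails for large $d$ whenever $W$ has superpolynomial growth. A related phenomenon for Soergel modules is studied in \cite{Pa}.
\end{Remark}

\subsection{Finite Parabolic Subgroups}
\begin{Lemma}\label{class}
A finite Coxeter group whose order is divisible by a prime $p$ has a standard parabolic subgroup of type $A_{p-1}$, or of type $I_2(m)$ with $p$ odd and $p\mid m$.
\end{Lemma}

\begin{proof}
We may assume that the group is irreducible and that $p$ is odd. In types $A_{n-1},B_n,D_n$ we have $p\le n$, and the diagram contains $A_{n-1}$. The odd primes which occur are $3$ for $F_4$; $3,5$ for $E_6,H_3,H_4$; and $3,5,7$ for $E_7,E_8$. The required subdiagram is $I_2(5)$ for $H_3,H_4$ at $p=5$, and $A_{p-1}$ in the other cases. The dihedral case is clear.
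\end{proof}

\section{Full Faithfulness of the Pullback}

The functor $\phi^*$ has left adjoint $\NH\otimes_A^L-$. We study the two cones
\[B=\Cone(\NH\otimes_A^L\NH\to\NH),\qquad C=\Cone(\epsilon\colon\NH\otimes^L_{\Z W}\Z\to R).\]
The first is a complex of $\NH$-bimodules. The second is a complex of left $R$-modules, with $W$ acting on $\NH$ by right multiplication. For $M,N\in D(\NH)$, adjunction gives an exact sequence of morphism groups in the derived categories,
\begin{equation}\label{les}
\begin{split}
\Hom_\NH(B\otimes^L_\NH M,N)\to\Hom_\NH(M,N)&\to\Hom_A(M,N)\\
&\to\Hom_\NH(B\otimes^L_\NH M,N[1])\to\Hom_\NH(M,N[1]).
\end{split}
\end{equation}

\subsection{Reduction to Group Homology}
The next lemma uses the Galois map of the Hopf algebroid $\NH$.

\begin{Lemma}\label{galois}
Each $H_n(B)$ is isomorphic, as an abelian group, to a direct sum of $|W|$ copies of $H_n(C)$.
\end{Lemma}

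\begin{proof}
Let $P'\to\Z$ be a free resolution over $\Z W$. As $\NH$ is $R$-free, $P'\otimes\NH$ with the diagonal action is a free resolution of the $A$-module $\NH$. Therefore
\[\NH\otimes_A^L\NH\simeq(\NH\otimes_R\NH)\otimes^L_{\Z W}\Z,\qquad\text{where }(h\otimes m)w=hw\otimes w^{-1}m.\]

Write $\otimes'$ for the tensor product over $R$ formed using left multiplication on both factors. Suppose first that $k=\oo$. The diagonal action of $Q\rtimes W$ on $Q\otimes_R(\NH\otimes'\NH)$ satisfies
\[\partial_s(h\otimes m)=\partial_sh\otimes sm+h\otimes\partial_sm,\]
so $\NH$ preserves $\NH\otimes'\NH$. Define
\[\gamma\colon\NH\otimes_R\NH\to\NH\otimes'\NH,\qquad\gamma(h\otimes m)=h\cdot(1\otimes m).\]
Both sides equal $\bigoplus_w\partial_w\otimes\NH$, and $\gamma(\partial_w\otimes m)$ is $\partial_w\otimes wm$ plus terms indexed by $u<w$. So $\gamma$ is bijective.

Over $Q$ we have $\gamma(fu\otimes m)=fu\otimes um$ for $u\in W$. Hence $\gamma$ carries the action of $W$ above to right multiplication on the first factor alone, and carries the multiplication map to $\epsilon\otimes1$. These statements persist after base change to any $k$. Thus $B\simeq C\otimes'\NH$, and $\NH$ is $R$-free of rank $|W|$.
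\end{proof}

\subsection{Two Resolutions}
Order $S$, and put
\[P_j=\bigoplus_{|I|=j}\Z W\cdot N_I,\qquad Y_j=\bigoplus_{|I|=j}\NH\partial_{w_I},\]
where $I$ runs over spherical subsets. In both cases the summand for $I$ is contained in the summand for $I\setminus\{s\}$. Let $d$ be the sum of these inclusions with the usual simplicial signs.

\begin{Lemma}
The complex $P$ is a resolution of $\Z$, and $Y$ is a resolution of $R$ via $\epsilon$.
\end{Lemma}

\begin{proof}
The module $\NH\partial_{w_I}$ has $R$-basis $\{\partial_w: I\subseteq\mathrm{Des}(w)\}$. So $Y$ is the direct sum, over $w\in W$, of the augmented chain complex of the simplex with vertex set $\mathrm{Des}(w)$. This summand is exact unless $w=1$. Likewise $\Z W N_I$ has basis $\{wN_I:I\subseteq\mathrm{Des}(w)\}$, and for such $w$ the element $wN_I$ is $w$ plus shorter terms. The same argument therefore applies to the associated graded of $P$ for the length filtration.
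\end{proof}

For spherical $I$, let $U_{I,q}$ be the homology in degree $q$ of the cone of
\[\NH_I\otimes^L_{\Z W_I}\sgn\longrightarrow\NH_I\partial_{w_I},\qquad h\otimes1\mapsto hN_I.\]
It is a left $\NH_I$-module, finitely generated over $R$, and zero for $q<0$. It is killed by $|W_I|$. For $q=0$ this follows from \eqref{norm}. For $q=1$ it follows from the identity $|W_I|(h\otimes1)=hN_I\otimes1$. For $q\ge2$ it holds because $U_{I,q}=H_{q-1}(W_I,\NH_I\otimes\sgn)$.

\begin{Proposition}\label{ss}
There is a spectral sequence of $R$-modules
\[E^1_{j,q}=\bigoplus_{|I|=j}\NH\otimes_{\NH_I}U_{I,q}\ \Longrightarrow\ H_{j+q}(C).\]
Consequently $H_n(C)$ and $H_n(B)$ vanish for $n<r$. If $r<\infty$, then $H_r(C)$ is the module
\begin{equation}\label{Z}
Z:=Y_r\Big/\Big(dY_{r+1}+\bigoplus_{|I|=r}\NH N_I\Big).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{norm}, multiplication defines a chain map $\NH\otimes_{\Z W}P\to Y$ lifting $\epsilon$. So $C$ is the cone of $\NH\otimes^L_{\Z W}P\to Y$. Filter this cone by $j$. We have $\Z WN_I\cong\Z W\otimes_{\Z W_I}\sgn$, and $\NH$ is free over $\NH_I$, which gives the stated $E^1$-page. It vanishes for $j<r$, because $|W_I|$ is then a unit which kills $U_{I,q}$. So $H_n(C)=0$ for $n<r$, and $H_r(C)=E^2_{r,0}=Z$. The claim for $B$ follows from Lemma \ref{galois}.
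\end{proof}

\section{Optimality of the Range}

\begin{Theorem}\label{nonzero}
If the realization is linear or of affine Weyl type and $r<\infty$, then $Z\ne0$.
\end{Theorem}

We begin with some reductions. Choose a spherical $I$ with $|I|=r$ and $|W_I|\notin k^\times$, and a residue field $\kappa$ of $k$ whose characteristic $p$ divides $|W_I|$. Then $\oo$ is a ring of integers. Let $\pp$ be the kernel of $\oo\to\kappa$, and let $\F=\oo/\pp$, a finite field. The integer $r$ is the same for $k$, $\kappa$, $\F$ and $\oo_\pp$, and the presentation \eqref{Z} commutes with base change. So it suffices to prove the theorem for $k=\F$.

Below we choose a subset $I$ with $\alpha_s(0)=0$ for all $s\in I$. In the linear case this is no restriction. In affine Weyl type, $p$ divides the order of the finite Weyl group, and any edge with $m_{st}=6$ lies in the finite diagram. By Lemma \ref{class} we may therefore choose $I$ in the finite diagram.

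\subsection{Large Dihedral Subgroups}
\begin{Proposition}\label{dihedral}
Theorem \ref{nonzero} holds if $p$ is odd and divides some finite $m_{st}\ge6$.
\end{Proposition}

\begin{proof}
Here $r=2$. Let $I=\{s,t\}$ and $m=m_{st}$. Let $J$ consist of $I$ and all simple reflections commuting with both $s$ and $t$. Let $\mathfrak a\subset R$ be the ideal generated by the $\partial_u(\Delta_I)$ for $u\in W_I$. Each generator is a homogeneous polynomial of degree $m-\ell(u)$ in $\alpha_s,\alpha_t$, and the one of degree zero is $2m=0$. So the generators vanish at the origin, and $\mathfrak a\neq R$.

The operators $\partial_v$ with $v\in J\setminus I$ kill these generators. By \eqref{rel}, $\mathfrak a$ is thus stable under $\NH_J$. The module $M=\NH\otimes_{\NH_J}R/\mathfrak a$ is nonzero, since $\NH$ is free over $\NH_J$.

Define a surjection $Y_2\to M$ by $h\partial_{w_I}\mapsto h\otimes1$ on the summand for $I$, and by zero on the other summands. This is well defined because the left annihilator of $\partial_{w_I}$ is $\NH\partial_s+\NH\partial_t$. It kills $\NH N_I=\NH\Delta_I\partial_{w_I}$. Since $m\ge6$, the classification of finite Coxeter groups shows that every spherical $I'=I\sqcup\{v\}$ has $v\in J$. Then $\partial_{w_{I'}}=\partial_v\partial_{w_I}$ maps to $\partial_v\otimes1=0$. So the surjection kills $dY_3$ and factors through $Z$.
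\end{proof}

\subsection{A Bound on Supports}\label{supports}
For the rest of this section we assume that Proposition \ref{dihedral} does not apply. So either $p=2$, or every finite $m_{st}$ divisible by $p$ equals $p$. By Lemma \ref{class} we can choose $I$ with $|I|=r$, of type $A_{p-1}$ or $I_2(p)$, such that $\alpha_s(0)=0$ for $s\in I$.

We now take $k=\oo_\pp$ and enlarge the realization. Adjoin invariant coordinates $y_s$ for $s\in S$, and replace $\alpha_s$ by $\alpha_s+y_s$. The numbers $a_{st}$ do not change. Reducing modulo $\pp$ and the $y_s$ recovers the original $R$, $\NH$ and $Z$ over $\F$. Let $\mm\subset R$ be generated by $\pp$ and all the coordinates. It suffices to prove, for the enlarged realization, that
\begin{equation}\label{goal}
Z/\mm Z\ne0.
\end{equation}

Now $R$ is a regular domain, and the linear parts of the simple roots are independent modulo $\pp$. A root of a reflection is a primitive equation for its fixed hyperplane, so it is unique up to a unit. The diagram of a spherical $J$ is a forest. Hence, after rescaling over $\mathbb{C}$, the roots $\alpha_s$ with $s\in J$ span the geometric representation of $W_J$.

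\begin{Lemma}\label{height}
Every prime $x$ in the support of some $U_{J,q}$ has height at least $r+1$.
\end{Lemma}

\begin{proof}
Let $G\subseteq W_J$ be generated by the reflections $t\in W_J$ whose root $\beta$ lies in $x$. These reflections act trivially on $R/x$, so they preserve $R_x$, as do the operators $\beta^{-1}(1-t)$. Let $\mathcal E\subseteq Q\rtimes G$ be the ring generated by $R_x$ and these operators. We claim that
\begin{equation}\label{ind}
R_x\NH_J=\bigoplus_{Gw\in G\backslash W_J}\mathcal Ew.
\end{equation}
By the Leibniz rule, the left side is stable under left multiplication by $\mathcal E$, so it contains the right side. For the other inclusion it is enough to show that the right side is stable under right multiplication by $\partial_s$ for $s\in J$. We have $w\partial_s=\beta^{-1}(1-t)w$, where $\beta=w(\alpha_s)$ and $t=wsw^{-1}$. This lies in $\mathcal Ew$ if $\beta\in x$, and in $R_xw+R_xtw$ otherwise. This proves \eqref{ind}.

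So $R_x\NH_J$ is induced from $G$ as a right $W_J$-module. Suppose that $|G|$ is a unit in $R_x$. By Shapiro's lemma, the Tate cohomology of $W_J$ with coefficients in $R_x\NH_J\otimes\sgn$ vanishes. That is, the higher homology is zero, and $N_J$ maps the sign coinvariants bijectively onto the sign invariants. The module $R_x\NH_J\partial_{w_J}$ lies between the image of $N_J$ and the sign invariants. So all $U_{J,q}$ vanish at $x$, a contradiction. Therefore $\pp\subset x$ and $p$ divides $|G|$.

It remains to find $r$ roots in $x$ whose linear parts are independent modulo $\pp$. Every reflection in $G$ is $G$-conjugate to one of the generators \cite[Section 1.14]{Hu}, so its root lies in $x$. By Lemma \ref{class}, $G$ contains a reflection subgroup $G'$ of type $A_{p-1}$, or of type $I_2(m)$ with $p$ odd and $p\mid m$. In the geometric representation of $W_J$, the pointwise stabilizer of the fixed space of $G'$ is a parabolic subgroup $wW_Kw^{-1}\supseteq G'$ of the same rank as $G'$ \cite[Section 1.12]{Hu}. Since $p$ divides $|W_K|$, we have $|K|\ge r$.

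If $G'=wW_Kw^{-1}$, the roots $w(\alpha_s)$ for $s\in K$ have the required property. This equality holds if $|K|=1$. It holds if $|K|=2$, because $W_K$ then has order $2p$ by our assumption on the $m_{st}$. It also holds if $|K|\ge3$ and $K$ has type $A_{p-1}$, because $G'$ then has that type too.

In the remaining case $G'$ has type $A_{p-1}$ with $p\ge5$, while $K$ has $p-1$ elements and is not of type $A_{p-1}$. By Lemma \ref{class}, $K$ contains a subdiagram $I_2(m)$ with $p\mid m$, so $r=2$. Choose distinct commuting reflections $t,t'\in G'$. Their roots are eigenvectors of $t$ with eigenvalues $-1$ and $1$, so their linear parts are independent modulo $\pp$.
\end{proof}

The homology of $C$ need not be finitely generated, so we need a uniform version of this bound.

\begin{Lemma}\label{ann}
There is an ideal $\mathfrak c\subseteq R$ which kills $H_n(C)$ for all $n\le2r+1$, and such that every prime containing $\mathfrak c$ has height at least $r+1$.
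\end{Lemma}

\begin{proof}
Let $\mathfrak b_0$ be the annihilator of the finitely generated module $\bigoplus_J\bigoplus_{q\le2r+1}U_{J,q}$. It contains some $p^e$. The group $W$ acts on $R/p^e$ by affine transformations over a finite ring, hence through a finite quotient $\overline W$. Let $\mathfrak b\subseteq R$ be the preimage of the ideal of $R/p^e$ generated by the norms
\[\nu_f=\prod_{w\in\overline W}w(f),\qquad f\in\mathfrak b_0.\]
By prime avoidance, a prime containing $\mathfrak b$ has a $W$-translate containing $\mathfrak b_0$. So it has height at least $r+1$, by Lemma \ref{height}.

Each $\nu_f$ is invariant, and $\alpha_s$ is a nonzerodivisor in $R/p^e$. Hence $\partial_s(\nu_f)=0$, and $\nu_f$ is central in $\NH/p^e$. For $q\le 2r+1$ it kills $U_{J,q}$, and so it kills $\NH\otimes_{\NH_J}U_{J,q}$. By Proposition \ref{ss} we may take $\mathfrak c=\mathfrak b^{|S|+1}$.
\end{proof}

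\subsection{A Chern Class Obstruction}
\begin{proof}[Proof of Theorem \ref{nonzero}]
Suppose that \eqref{goal} fails, and write $R'=R_\mm$. Since $R'$ is regular, Lemma \ref{ann} gives $\Ext^j_{R'}(R'/\mathfrak cR',R')=0$ for $j\le r$. By change of rings, every $R'/\mathfrak cR'$-module $L$ satisfies
\[\Ext^j_{R'}(L,R')=0\quad(j\le r),\qquad\Ext^{r+1}_{R'}(L,R')=\Hom_{R'}(L,\Omega),\]
where $\Omega=\Ext^{r+1}_{R'}(R'/\mathfrak cR',R')$ is finitely generated. The image of any map $Z_\mm\to\Omega$ is finitely generated and equal to $\mm$ times itself. It is therefore zero, by Nakayama's lemma.

It follows that $\Ext^j_R(H_n(C),R')=0$ whenever $j+n=2r+1$. Indeed, $H_n(C)=0$ for $n<r$, we have just treated $n=r$, and $j\le r$ when $n>r$. Thus $\Ext^{2r+1}_R(C,R')=0$. Put $E=\Hom_R(\NH,R')$, with $(w\psi)(h)=\psi(hw)$. As $\NH$ is $R$-free, the triangle defining $C$ gives
\[H^{2r}(W,E)=\Ext^{2r}_R(\NH\otimes^L_{\Z W}\Z,R')=0.\]

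The element $\epsilon\in E$ is invariant, and so defines a $W$-equivariant map $\Z\to E$. The map $E\to\F$ given by $\psi\mapsto\psi(1)\bmod\mm$ is $W_I$-equivariant for the trivial action on $\F$. This is because $\psi(s)=\psi(1)-\alpha_s\psi(\partial_s)$, and $\alpha_s\in\mm$ for $s\in I$. The composite is the reduction map $\Z\to\F$. So the restriction map
\[H^{2r}(W,\Z)\to H^{2r}(W_I,\F)\]
factors through $H^{2r}(W,E)$, and is zero.

On the other hand, let $c_r\in H^{2r}(W,\Z)$ be the $r$th Chern class of the complexified geometric representation of $W$. A Coxeter element $g$ of $W_I$ has order $p$, and has exactly $r$ eigenvalues different from $1$ in this representation. So $c_r$ restricts to a product of $r$ nonzero classes of degree two in $H^*(\langle g\rangle,\Z)=\Z[u]/(pu)$. This product has nonzero image in $H^{2r}(\langle g\rangle,\F)$, a contradiction.
\end{proof}

\section{Pointwise Descent to the Coarse Quotient}

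\subsection{Equivalent Forms of the Criterion}
A complex which descends satisfies the pointwise criterion. Indeed, represent it by a semifree complex of $\NH$-modules, which computes derived fibers. If $t=wsw^{-1}$ has root $\beta=w(\alpha_s)$, then $1-t=\beta\, w\partial_sw^{-1}$ in $\NH$. So $t$ acts trivially on each term of the fiber at any point where $\beta$ vanishes. In particular the fiber is a complex of trivial $W_x$-representations, so this stronger reading of the criterion gives the same theorems.

From now on assume that $2\in k^\times$. Then $\alpha_s$ is a nonzerodivisor in $R$, since $d\alpha_s(\alpha_s^\vee)=2$. We write $M^{s,\pm}$ for the eigenspaces of $s$ on $M$.

\begin{Lemma}\label{equiv}
The following are equivalent for $M\in D(A)$.
\begin{enumerate}
\item The complex $M$ satisfies the pointwise criterion.
\item Each $s\in S$ acts trivially on $H^*(x^*M)$ at each field-valued point $x$ with $\alpha_s(x)=0$.
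\item The map $\alpha_s\colon H^i(M)^{s,+}\to H^i(M)^{s,-}$ is bijective for all $s\in S$ and all $i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Conditions (1) and (2) are equivalent by conjugation. The element $s$ acts trivially on $R/\alpha_s$, so $M\otimes^L_RR/\alpha_s$ splits into eigenspaces in $D(R/\alpha_s)$. Its $(-1)$-eigenspace is the cone of $\alpha_s\colon M^{s,+}\to M^{s,-}$. Condition (3) says that this complex is zero, and (2) says that all its derived fibers are zero. These are equivalent over a Noetherian ring \cite[Lemma 2.12]{Ne}.
\end{proof}

In particular, the criterion is preserved by truncations and extensions. The following argument is adapted from \cite{Lo1}.

\begin{Proposition}\label{heart}
If $r\ge3$, then every $A$-module $M$ satisfying the pointwise criterion extends to an $\NH$-module.
\end{Proposition}

\begin{proof}
By Lemma \ref{equiv}, we may define $\partial_sv$, for $v\in M$, as the unique $s$-invariant element with $\alpha_s\partial_sv=v-sv$. The relations \eqref{rel} follow from this uniqueness. It remains to check the braid relation for $I=\{s,t\}$ with $m=m_{st}<\infty$.

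Work in the ring generated by $R,\partial_s,\partial_t$ subject only to \eqref{rel}. It acts on $M$. Let $b=\partial_s\partial_t\cdots-\partial_t\partial_s\cdots$, where both words have length $m$. Any left $R$-linear combination of alternating words of length at most $m$ which vanishes in $\NH$ is a left multiple of $b$, since the $\partial_w$ are a basis of $\NH$. Comparing leading coefficients, with $s=1-\alpha_s\partial_s$ and $t=1-\alpha_t\partial_t$, we get
\[bf=w_I(f)b\quad(f\in R),\qquad\underbrace{sts\cdots}_m-\underbrace{tst\cdots}_m=(-1)^m\Delta_Ib.\]
Moreover $\partial_sb=-b\partial_{s'}$, where $s'$ is the last letter of the second word of $b$, and similarly for $\partial_tb$.

Hence $bM$ is stable under $R,\partial_s,\partial_t$, and is killed by $\Delta_I$. Its annihilator in $R$ is stable under $s$ and $t$. It is therefore stable under $\partial_s$ and $\partial_t$, by the formula $\partial_s(f)v=\partial_s(fv)-s(f)\partial_sv$. So the annihilator contains $\partial_{w_I}(\Delta_I)=|W_I|$. This is a unit because $r\ge3$, and so $bM=0$.
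\end{proof}

\subsection{Proofs of the Main Theorems}
\begin{proof}[Proof of Theorem \ref{range}]
(1) Here $k$ is arbitrary. By Proposition \ref{ss}, if $M$ is a module then $B\otimes^L_\NH M$ lies in cohomological degrees at most $-r$. Applying \eqref{les} to $M$ and $N[i]$ gives injectivity for $i\le r-1$ and surjectivity for $i\le r-2$.

Now take $M=\NH$ and $N=H_r(B)$, which is nonzero by Lemma \ref{galois} and Theorem \ref{nonzero}. For $i=r-1$, the last two terms of \eqref{les} are $\Hom_\NH(N,N)\ne0$ and $\Ext^r_\NH(\NH,N)=0$. So some class $\xi\in\Ext^{r-1}_A(\NH,N)$ does not come from $D(\NH)$.

(2) Let $a\le r-2$, and let $M$ satisfy the criterion and have cohomology in degrees $[1-a,0]$. By Proposition \ref{heart} and induction on $a$, we have $H^0(M)\simeq\phi^*M''$ and $\tau^{\le-1}M\simeq\phi^*M'$. The complex $M$ is the fiber of a map $\phi^*M''\to\phi^*M'[1]$. By \eqref{les}, the obstruction to lifting this map lies in
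\[\Hom_\NH(B\otimes^L_\NH M'',M'[2]).\]
The source lies in degrees at most $-r$ and the target in degrees at least $-a-1$. Since $a+1<r$, the group vanishes, and $M$ descends.

Conversely, let $V$ be the fiber of $\xi\colon\NH\to N[r-1]$. It satisfies the criterion, and its cohomology lies in degrees $[2-r,0]$. Suppose that $V\simeq\phi^*V'$. As $r\ge2$, part (1) shows that $A$-linear maps between $\NH$-modules are $\NH$-linear. If $r=2$, it follows that $V'$ is an extension of $\NH$-modules lifting $\xi$. If $r>2$, it follows that $V'$ has cohomology modules $\NH$ and $N$, and that its Postnikov invariant lifts $\xi$. Both conclusions contradict the choice of $\xi$. So the criterion fails to characterize descent for every $a\ge r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $r<\infty$, then $\phi^*$ is not fully faithful, by Theorem \ref{range}(1). Let $r=\infty$. Then $B\simeq0$ by Proposition \ref{ss}, and $\phi^*$ is fully faithful by \eqref{les}.

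We have already seen that the criterion is necessary. Suppose that $M$ satisfies it; we show that the unit $M\to\NH\otimes^L_AM$ is an isomorphism. Each $H^i(M)$ descends by Proposition \ref{heart}, so the unit is an isomorphism for $H^i(M)$. Hence it is an isomorphism for each bounded truncation of $M$. As $\NH\otimes^L_A-$ is right $t$-exact, the same follows for each $\tau^{\le n}M$. Passing to the colimit over $n$ gives the claim. The last assertion of the theorem is Lemma \ref{equiv}.
\end{proof}

\begin{Remark}
The extended affine Weyl group, also treated in \cite{Ga}, has the form $W\rtimes\Omega$, where $\Omega$ permutes the $\alpha_s$. For it one uses $A\rtimes\Omega$ and $\NH\rtimes\Omega$. The left adjoint of pullback commutes with forgetting the action of $\Omega$. So when $r=\infty$, full faithfulness and the pointwise criterion carry over.
\end{Remark}

\begin{Example}\label{noncox}
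The Coxeter hypothesis cannot be dropped. Let $W\cong\Z^2\rtimes\{\pm1\}$ be the subgroup of $O_2(\mathbb{R})$ generated by a reflection and two multiplicatively independent rotations. It is generated by three reflections, and $H^2(W,\mathbb{R})=\mathbb{R}$.

Let $R=\mathbb{R}[x,y]$, with fraction field $Q$, and let $\NH'=\{h\in Q\rtimes W:h(R)\subseteq R\}$. This ring is the union of the duals $\O(G_F)^\vee$ over finite $F\subset W$, so it is the algebra attached to the union of graphs. It is flat over $R$, since the dual of a finitely generated module over a regular ring of dimension two is projective.

Let $E=\Hom_R(\NH',\mathbb{R})$, where $\mathbb{R}$ is the residue field at the origin. Flatness and adjunction give $\Ext^2_{\NH'}(R,E)=\Ext^2_R(R,\mathbb{R})=0$. As in the proof of Theorem \ref{nonzero}, the element $\epsilon$ and evaluation at $1$ exhibit the trivial representation as a direct summand of the $W$-module $E$. Hence $\Ext^2_{R\rtimes W}(R,E)=H^2(W,E)\ne0$, and pullback is not fully faithful.
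\end{Example}

\end{document}
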